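# Completeness of Matrix Interpretations for Cycle Rewriting below n log n

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a tropical or an arctic matrix interpretation orients all rules of a string rewrite system, then the system terminates on strings and on cycles within a linear number of steps. We prove the converse for all systems without length-decreasing rules. The hypothesis can be weakened to a finite test: it suffices that for a single length $n$ all derivations are shorter than an explicit bound of order $n\log n$. The system is then match-bounded and has tropical, arctic and natural interpretations, all of which can be computed.

It follows that the derivational complexity of such a system is linear or at least of order $n\log n$, and that any given bound $Cn$ is decidable, on strings and on cycles. With one step of rule removal, completeness extends to systems without length-increasing rules.

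These results are sharp. No effective method proves termination of all length-preserving systems of complexity $O(n\log n)$, or of all systems of linear complexity.

## 1. Introduction

In cycle rewriting, string rewrite rules are applied to strings whose two ends are joined. The main direct technique for proving its termination interprets every symbol by a matrix, in such a way that each step decreases the trace of the product. Zantema, König and Bruggink [15] introduced it for the tropical and the arctic semi-ring. Sabel and Zantema [12] added the natural numbers and gave a common framework. They treat the rule $aa\to aba$, for instance, by the arctic matrices

$$\langle a\rangle=\begin{pmatrix}0&1\\0&1\end{pmatrix},\qquad \langle b\rangle=\begin{pmatrix}0&-\infty\\-\infty&-\infty\end{pmatrix}. \tag{1}$$

Such matrices are found by constraint solving. When the search fails, it is usually unknown whether no interpretation exists or the dimension was too small.

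One obstruction is well known. A tropical or arctic interpretation that orients all rules strictly gives a linear bound on the length of derivations [10, 15], and so does a match bound [5]. We show that for *non-shrinking* systems, in which no rule decreases the length, this is the only obstruction. For these systems the following are equivalent (Theorem 4.5):

- the derivational complexity on strings is not $\Omega(n\log n)$;
- the derivational complexity on cycles is linear;
- an arctic interpretation orients all rules strictly;
- a tropical interpretation orients all rules strictly;
- the system is match-bounded.

The proof needs no search for matrices. We read them off a graph that is determined by the derivations from short strings. For $aa\to aba$ the result is exactly (1).

Our tool is the crossing sequence, which comes from the theory of one-tape Turing machines. Hennie [7], Trakhtenbrot [14] and Hartmanis [6] used it to show that machines running in time $o(n\log n)$ accept only regular languages; see [9, 13] for refinements and for nondeterministic machines. Gajser [4] used it to decide given linear time bounds. The counting step in Section 3.2 is taken from this line of work. For length-preserving rules, our notion of a local system corresponds to Ravikumar's change-boundedness [11], the precursor of match bounds.

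We adapt crossing sequences to rules that enlarge the string, obtain a test at a single length, and turn the resulting finite graph into matrix interpretations. To our knowledge, completeness was not known for any of the three kinds of interpretation or for match bounds, even for length-preserving systems of linear complexity.

The paper is organized as follows. Section 2 fixes the notions. Section 3 introduces the crossing graph and proves the finite test (Theorem 3.7). Section 4 constructs the interpretations (Theorems 4.2 and 4.4), proves completeness (Theorems 4.5 and 4.6), and treats exact bounds and regular sets of start strings. Section 5 shows that neither the bound $n\log n$ nor the restriction on the rules can be dropped. We conclude in Section 6.

## 2. Preliminaries

### 2.1. String and Cycle Rewriting

A *string rewrite system* (SRS) $R$ over a finite alphabet $\Sigma$ is a finite set of rules $\ell\to r$ with $\ell\neq\varepsilon$. It has the steps $x\ell y\to xry$. We call $R$ *non-shrinking* if $|\ell|\le|r|$ for every rule.

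A *cycle* $[w]$ is the class of a string $w$ under rotation. The cycle rewrite steps lead from $[\ell x]$ to $[rx]$.

We write $\mathrm{dh}(w)$ for the supremum of the lengths of the derivations from $w$. The *derivational complexity* is $\mathrm{dc}_R(n)=\max_{|w|\le n}\mathrm{dh}(w)$, and $\mathrm{dc}^\circ_R(n)$ is defined in the same way for cycles. Both may be infinite. Every string step is a cycle step, so $\mathrm{dc}_R\le\mathrm{dc}^\circ_R$.

By $f(n)=\Omega(g(n))$ we mean that there is $c>0$ with $f(n)\ge c\,g(n)$ for *all* sufficiently large $n$.

### 2.2. Matrix Interpretations

We use the definitions of [12]. An interpretation assigns a square matrix $\langle a\rangle$ to each symbol and extends to strings by multiplication. The entry $\langle a\rangle_{11}$ must differ from the zero of the semi-ring. There are three instances.

- *Natural:* the semi-ring is $(\mathbb N,+,\times)$. Here $A>B$ means $A_{11}>B_{11}$ and $A_{ij}\ge B_{ij}$ for all $i,j$.
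- *Tropical:* the semi-ring is $(\mathbb N\cup\{\infty\},\min,+)$. Here $A>B$ means that for all $i,j$, either $A_{ij}>B_{ij}$ or $A_{ij}=B_{ij}=\infty$.
- *Arctic:* the semi-ring is $(\mathbb N\cup\{-\infty\},\max,+)$. Here $A>B$ means that for all $i,j$, either $A_{ij}>B_{ij}$ or $A_{ij}=B_{ij}=-\infty$.

In each case $\ge$ is the entrywise order.

**Proposition 2.1** ([12, Section 4]). *The trace of $\langle w\rangle$ depends only on $[w]$. A cycle step by a rule $\ell\to r$ decreases it if $\langle\ell\rangle>\langle r\rangle$, and does not increase it if $\langle\ell\rangle\ge\langle r\rangle$.*

So if every rule satisfies one of these inequalities, the rules satisfying the strict one may be removed when proving cycle termination. We call an interpretation *strict* for $R$ if $\langle\ell\rangle>\langle r\rangle$ for all rules.

In the tropical and the arctic case, the trace of $\langle w\rangle$ is a natural number of size at most $c|w|$, where $c$ is the largest finite entry of the matrices $\langle a\rangle$. Hence a strict interpretation of either kind gives $\mathrm{dc}^\circ_R(n)\le cn$.

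### 2.3. Match Bounds

Give every letter of a start string the *height* $0$. In a step, give all letters of the right-hand side the height $h+1$, where $h$ is the least height in the redex. The system is *match-bounded for* $L\subseteq\Sigma^*$ if these heights are bounded over all derivations starting in $L$ [5]. For $L=\Sigma^*$ we just say *match-bounded*.

Match-boundedness for $L$ gives a linear bound on the derivations from $L$. Indeed, let $c$ bound the heights and let $m\ge1$ bound the lengths of the right-hand sides. Give a letter of height $h$ the weight $(m+1)^{c-h}$. Then every step decreases the total weight.

## 3. The Crossing Graph

In this section and in Sections 4.1 and 4.2, $R$ is a non-empty non-shrinking SRS, and $m$ is the largest length of a right-hand side.

### 3.1. Cutting Derivations into Runs

The idea is to cut a derivation into one part for each letter of the start string. A step that involves several parts is recorded at each boundary between them. Parts with equal records can then be recombined freely.

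For a rule $\rho=(a_1\cdots a_j\to r)$ with $a_i\in\Sigma$, write
$$r=r_1\cdots r_j\qquad\text{with } |r_1|=\dots=|r_{j-1}|=1 .$$
Since $R$ is non-shrinking, $r_j$ is non-empty too. We regard the letters of $r_i$ as the *children* of $a_i$. Thus at each stage of a derivation, the descendants of a letter form a non-empty factor.

An *event* is a pair $(\rho,i)$ with $1\le i<j$. Let $E$ be the set of all events.

**Definition 3.1.** Let $\rho$ be as above and $0\le s<t\le j$. A *move* of kind $(\rho,s,t)$ replaces
$$x\,a_{s+1}\cdots a_t\,y\quad\text{by}\quad x\,r_{s+1}\cdots r_t\,y ,$$
where we require $x=\varepsilon$ if $s>0$, and $y=\varepsilon$ if $t<j$. A move is determined by its kind and its position.

If $s>0$, the move has the *left event* $(\rho,s)$. If $t<j$, it has the *right event* $(\rho,t)$. Its *weight* is $1$ if $s=0$, and $0$ otherwise.

A *run* on a non-empty string $u$ is a finite, possibly empty, sequence of moves starting from $u$. Its weight is the sum of the weights of its moves. Its *type* is $(\sigma,\tau)\in E^*\times E^*$, where $\sigma$ lists its left events and $\tau$ its right events.

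A move is the part of a rewrite step that is visible inside $u$. The runs of type $(\varepsilon,\varepsilon)$ are exactly the finite derivations, and their weight is their length.

**Lemma 3.2.** *Let $u$ and $v$ be non-empty.*

1. *A run on $uv$ of type $(\sigma,\tau)$ restricts to a run on $u$ of type $(\sigma,\pi)$ and a run on $v$ of type $(\pi,\tau)$, for some $\pi$. Its weight is the sum of their weights, and its final string is the concatenation of their final strings.*
2. *Any run on $u$ of type $(\sigma,\pi)$ and any run on $v$ of type $(\pi,\tau)$ are the restrictions of some run on $uv$.*

*Proof.* (1) At each stage write the current string as $u'v'$, where $u'$ descends from $u$ and $v'$ from $v$. Both are non-empty.

A move that replaces a factor of $u'$ has no right event, because $v'\ne\varepsilon$. It is a move on $u'$. Symmetrically, a move that replaces a factor of $v'$ is a move on $v'$ without a left event.

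Any other move, of kind $(\rho,s,t)$, has the boundary between $a_i$ and $a_{i+1}$ for some $s<i<t$. It splits into a move of kind $(\rho,s,i)$ on $u'$ and a move of kind $(\rho,i,t)$ on $v'$. The right event of the first and the left event of the second are both $(\rho,i)$. The first has the weight of the original move, and the second has weight $0$.

(2) Use induction on $|\pi|$. Perform the moves on $u$ that precede its first right event, and then the moves on $v$ that precede its first left event. These are moves on the concatenation. If $\pi=\varepsilon$, we are done.

Otherwise let $(\rho,i)$ be the first event of $\pi$. The next two moves have kinds $(\rho,s,i)$ and $(\rho,i,t)$. They act on a suffix of the left string and a prefix of the right string. Together they form a move of kind $(\rho,s,t)$, whose side conditions are inherited from the two halves. Perform it and apply the induction hypothesis. ∎

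**Definition 3.3.** Let $G$ be the directed multigraph with vertex set $E^*$ that has one edge from $\sigma$ to $\tau$ for every run of type $(\sigma,\tau)$ on a single letter. This edge is labelled by the letter and has the weight of the run.

The *crossing graph* $G_R$ is the strongly connected component of the vertex $\varepsilon$ in $G$. We call $R$ *local* if $G_R$ has finitely many edges.

Paths may repeat vertices and edges. By Lemma 3.2, restriction to single letters maps the runs on $u$ of type $(\sigma,\tau)$ onto the paths from $\sigma$ to $\tau$ with label $u$, and it preserves weights. In particular:

> Every finite derivation from a non-empty string $w$ yields a closed path at $\varepsilon$ with label $w$, whose weight is the length of the derivation. Every such path arises in this way.

Note also that a path of $G$ between two vertices of $G_R$ lies entirely in $G_R$.

**Example 3.4.** The rule $aa\to aba$ has $r_1=a$, $r_2=ba$ and one event $e$. After a left event the string begins with $b$ forever, so no run has two left events. Hence $G_R$ has the vertices $\varepsilon$ and $e$.

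The letter $b$ has only the empty run. The letter $a$ has one run of each of the types $(\varepsilon,\varepsilon)$, $(\varepsilon,e)$ and $(e,\varepsilon)$, with weights $0$, $1$ and $0$. It has two runs of type $(e,e)$, one for each order of the two moves, both of weight $1$. So this system is local.

### 3.2. A Test at a Single Length

For a vertex $\sigma$ of $G_R$, let $\alpha(\sigma)$ be the number of edges of a shortest path from $\varepsilon$ to $\sigma$. Let $\beta(\sigma)$ be the corresponding number from $\sigma$ to $\varepsilon$. Call $\sigma$ *$k$-far* if $\alpha(\sigma)>k$ or $\beta(\sigma)>k$.

A far vertex might conceivably occur only in derivations from very long strings. The next lemma shows that some far vertex occurs early, because a single step changes only a short part of a path.

**Lemma 3.5.** *If $G_R$ has a $k$-far vertex, then it has a closed path at $\varepsilon$ with at most $2k+m$ edges and more than $k$ distinct vertices.*

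*Proof.* Among all derivations whose path contains a $k$-far vertex, choose one with the fewest steps. Let $c_1\cdots c_n$ be its start string and $\sigma_0,\dots,\sigma_n$ the vertices of its path. It has at least one step, since otherwise all $\sigma_i$ are empty.

The redex of the last step meets the descendants of consecutive letters $c_{p+1},\dots,c_q$. Each of these letters has at least one descendant in the redex, so $q-p\le m$. Omitting the last step changes only the vertices $\sigma_i$ with $p<i<q$.

By minimality, $\sigma_p$ and $\sigma_q$ are not $k$-far, and some $\sigma_i$ with $p<i<q$ is $k$-far. Therefore
$$\alpha(\sigma_i)+\beta(\sigma_i)\le\alpha(\sigma_p)+(q-p)+\beta(\sigma_q)\le 2k+m .$$
Join a shortest path from $\varepsilon$ to $\sigma_i$ to a shortest path back. One of the two has more than $k$ edges, and a shortest path repeats no vertex. ∎

Put $B=|E|+2$ and
$$T(k)=\frac{k\log_B k}{4m}.$$

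**Lemma 3.6.** *Let $k\ge4$. A derivation whose path has at least $k$ distinct vertices has at least $T(k)$ steps.*

*Proof.* For every real $h\geq 0$ there are at most $B^h$ sequences of at most $h$ events. Take $h=\frac12\log_Bk$. Then at most $\sqrt k\le k/2$ of the distinct vertices have length at most $h$. So the lengths of the vertices of the path add up to at least $kh/2$. Each step contributes fewer than $m$ events to this sum. ∎

**Theorem 3.7.** *Suppose that for some $k\ge4$,*
$$\mathrm{dc}_R(2k+m)<T(k). \tag{2}$$
*Then $R$ is local, and $G_R$ can be computed from $R$ and $k$. Consequently, every non-shrinking SRS is local or satisfies $\mathrm{dc}_R(n)=\Omega(n\log n)$.*

*Proof.* By Lemmas 3.5 and 3.6, inequality (2) excludes $k$-far vertices. So every edge of $G_R$ lies on a closed path at $\varepsilon$ with at most $2k+1$ edges. It is therefore a restriction of a derivation from a string of length at most $2k+1$.

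By (2), these derivations have fewer than $T(k)$ steps. There are finitely many of them, and listing them gives all edges of $G_R$.

If $R$ is not local, then (2) fails for all $k\ge4$. Since $\mathrm{dc}_R$ is non-decreasing, this gives $\mathrm{dc}_R(n)=\Omega(n\log n)$. ∎

Termination of $R$ is not assumed in this theorem. Condition (2) concerns finitely many strings and is decidable.

## 4. Matrix Interpretations from the Crossing Graph

We now construct the three kinds of interpretation for a local system. The arctic and natural matrices describe the steps that a string can still make. The tropical matrices describe the steps by which it may have been produced.

### 4.1. Arctic and Natural Interpretations

**Lemma 4.1.** *Let $\ell\to r$ be a rule and let $\sigma,\tau$ be vertices of $G_R$. There is an injection from the paths $\sigma\to\tau$ with label $r$ to the paths $\sigma\to\tau$ with label $\ell$ that increases the weight by exactly $1$.*

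*Proof.* Let $\ell=a_1\cdots a_j$. For each path with label $r$, choose a run on $r$ that restricts to it. Put the step $\ell\to r$ in front. This gives a run on $\ell$ of the same type, with weight larger by $1$. Its restriction to the letters of $\ell$ is the required path.

The $i$-th edge of the new path is the move replacing $a_i$ by $r_i$, followed by the restriction of the chosen run to $r_i$. Delete the first move of each edge and restrict the remaining runs to single letters. This recovers the original path, so the map is injective. ∎

Let $R$ be local. We index rows and columns by the vertices of $G_R$, with $\varepsilon$ as index $1$. Define

- $\langle a\rangle^{\rm arc}_{\sigma\tau}$ as the largest weight of an edge $\sigma\to\tau$ with label $a$, and as $-\infty$ if there is none;
- $\langle a\rangle^{\rm nat}_{\sigma\tau}$ as the number of such edges.

**Theorem 4.2.** *If $R$ is local, these matrices form a strict arctic and a strict natural interpretation for $R$. Moreover, $\langle w\rangle^{\rm arc}_{11}=\mathrm{dh}(w)$ for every string $w$.*

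*Proof.* The empty run on $a$ is an edge from $\varepsilon$ to itself, so the condition on $\langle a\rangle_{11}$ holds in both cases.

By the definition of the matrix products, $\langle u\rangle^{\rm arc}_{\sigma\tau}$ is the largest weight of a path $\sigma\to\tau$ with label $u$, and $\langle u\rangle^{\rm nat}_{\sigma\tau}$ is the number of these paths. For $\sigma=\tau=\varepsilon$ this proves the last claim.

Let $\ell\to r$ be a rule. If $\langle r\rangle^{\rm arc}_{\sigma\tau}$ is finite, then $\langle\ell\rangle^{\rm arc}_{\sigma\tau}$ is larger by Lemma 4.1. If it is $-\infty$, nothing is required. Thus $\langle\ell\rangle^{\rm arc}>\langle r\rangle^{\rm arc}$.

Injectivity gives $\langle\ell\rangle^{\rm nat}\ge\langle r\rangle^{\rm nat}$. The closed path at $\varepsilon$ with label $\ell$ that consists of empty runs has weight $0$, so it is not in the image of the injection. Hence the inequality is strict at the entry $(1,1)$. ∎

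**Example 4.3.** For $aa\to aba$, Example 3.4 gives the arctic matrices (1) and the natural matrices
$$\langle a\rangle=\begin{pmatrix}1&1\\1&2\end{pmatrix},\quad\langle b\rangle=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad\text{with}\quad \langle aa\rangle=\begin{pmatrix}2&3\\3&5\end{pmatrix}>\begin{pmatrix}1&1\\1&1\end{pmatrix}=\langle aba\rangle .$$

### 4.2. Tropical Interpretations and Match Bounds

Give the letters of a start string the *age* $0$, and give the children of a letter of age $h$ the age $h+1$. We turn the language of aged strings into an automaton that is closed under rewriting. Weighting such an automaton exponentially is the way match bounds are read as tropical proofs in [15]. The transitions are defined by inclusion of residuals, a device going back to Conway [3].

**Theorem 4.4.** *If $R$ is local, then it is match-bounded and has a strict tropical interpretation.*

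*Proof.* Let $H$ be the largest number of moves in an edge of $G_R$. The age of a letter is at most the number of moves in the run of its initial ancestor, hence at most $H$. By induction on the derivation, the height of a letter is at most its age. So $R$ is match-bounded.

Let $D\subseteq(\Sigma\times\{0,\dots,H\})^*$ be the set of all aged strings derivable from strings of age $0$. Relabel each edge of $G_R$ by the final aged string of its run. By Lemma 3.2, $D$ is the set of labels of the closed paths at $\varepsilon$. So $D$ is regular.

Take as states the finitely many non-empty sets $x^{-1}D=\{y: xy\in D\}$, with $D$ itself as state $1$. There is a transition from $P$ to $Q$ with label $(a,h)$ whenever $(a,h)\,Q\subseteq P$. Its cost is $(m+1)^{H-h}$.

Let $\langle a\rangle_{PQ}$ be the least cost of a transition from $P$ to $Q$ with a label $(a,h)$, and $\infty$ if there is none. Since $(a,0)D\subseteq D$, the entry $\langle a\rangle_{11}$ is finite.

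Let $\ell\to r$ be a rule. If $\langle\ell\rangle_{PQ}=\infty$, nothing is required. Otherwise, a cheapest path from $P$ to $Q$ is labelled by an aged copy $\ell'$ of $\ell$, and $\ell'Q\subseteq P$. Let $r'$ be the aged copy of $r$ that results from rewriting $\ell'$.

The set $D$ is closed under rewriting and $P$ is a residual of $D$, so $r'Q\subseteq P$. As $Q\ne\emptyset$, all ages in $r'$ are at most $H$. Also, the sets $z^{-1}P$, for the proper prefixes $z$ of $r'$, are states. Followed by $Q$, they form a path from $P$ to $Q$ with label $r'$.

A letter of $\ell'$ of cost $(m+1)^{H-h}$ has at most $m$ children, each of cost $(m+1)^{H-h-1}$. So the new path is strictly cheaper, and $\langle\ell\rangle_{PQ}>\langle r\rangle_{PQ}$. ∎

### 4.3. Completeness

**Theorem 4.5.** *For a non-empty non-shrinking SRS $R$ the following are equivalent.*

1. *$\mathrm{dc}_R(n)$ is not $\Omega(n\log n)$.*
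2. *Inequality (2) holds for some $k\ge4$.*
3. *$R$ is local.*
4. *$R$ has a strict arctic interpretation.*
5. *$R$ has a strict tropical interpretation.*
6. *$R$ is match-bounded.*
7. *$\mathrm{dc}^\circ_R(n)=O(n)$.*
8. *$\mathrm{dc}_R(n)=O(n)$.*

*If they hold, then $R$ also has a strict natural interpretation, and all three interpretations can be computed from $R$.*

*Proof.* Statement 1 implies 2 because $\mathrm{dc}_R$ is non-decreasing, and 2 implies 3 by Theorem 3.7. Theorems 4.2 and 4.4 show that 3 implies 4, 5 and 6, and they give the natural interpretation. By Section 2, each of 4 and 5 implies 7, and each of 6 and 7 implies 8. Finally, 8 implies 1.

To compute the interpretations, search for $k$ satisfying (2), compute $G_R$, and apply the constructions above. ∎

Rule removal extends completeness to a larger class. Give each symbol $a$ a positive integer *size* $g(a)$, and extend $g$ additively to strings. Call $R$ *monotone* if for some such $g$, either no rule decreases the size or no rule increases it. This covers all non-shrinking systems, all systems without length-increasing rules, and all one-rule systems.

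**Theorem 4.6.** *Let $R$ be monotone, and suppose that $\mathrm{dc}_R(n)$ is not $\Omega(n\log n)$. Then cycle termination of $R$ has a proof by at most one counting argument followed by one matrix interpretation. The latter can be chosen tropical, arctic or natural.*

*Proof.* Suppose first that no rule decreases $g$. Encode each symbol $a$ as a string $\hat a=a_1\cdots a_{g(a)}$ of fresh symbols. The encoded system $\hat R$ is non-shrinking.

Consider any string over the new alphabet. Every redex lies in a maximal factor that is a concatenation of complete codes. Such a factor remains a non-empty concatenation of complete codes under rewriting. It cannot help to complete an incomplete code next to it, since it always begins with the first letter of a code and ends with the last letter of one.

So a derivation of $\hat R$ decodes to derivations of $R$ from these factors, and hence to one derivation from their concatenation. Thus $\mathrm{dc}_{\hat R}\le\mathrm{dc}_R$. Theorem 4.5 gives strict interpretations for $\hat R$ of all three kinds. Interpreting $a$ by $\langle\hat a\rangle$ gives strict interpretations for $R$.

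Now suppose that no rule increases $g$. Then $g$ is a tropical interpretation of dimension one, that is, a counting argument. It removes all rules that decrease $g$. The remaining rules preserve $g$ and have complexity at most $\mathrm{dc}_R$, so the first case applies to them. ∎

### 4.4. Exact Bounds on Derivation Lengths

The arctic interpretation loses no information about derivation lengths. This lets us determine the best linear bound, which turns out to be the same for strings and cycles.

**Theorem 4.7.** *If a non-shrinking SRS $R$ is local, then there are a computable rational number $\gamma$ and a constant $c$ such that for all $n$,*
$$\gamma n-c\ \le\ \mathrm{dc}_R(n)\ \le\ \mathrm{dc}^\circ_R(n)\ \le\ \gamma n .$$

*Proof.* Let $\gamma$ be the largest ratio of weight to number of edges over the simple cycles of $G_R$. A closed path decomposes into simple cycles, so its weight is at most $\gamma$ times its number of edges.

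The arctic trace of $\langle w\rangle$ is the weight of a closed path with $|w|$ edges. By Proposition 2.1 it bounds the length of every cycle derivation from $[w]$. This proves the upper bound.

For the lower bound, go from $\varepsilon$ to an optimal simple cycle, traverse it repeatedly, and return to $\varepsilon$. With at most $n$ edges this collects weight at least $\gamma n-c$, for a suitable constant $c$. The resulting closed path comes from a derivation. ∎

**Corollary 4.8.** *Given a non-shrinking SRS $R$ and a rational number $C\ge 0$, it is decidable whether $\mathrm{dc}^\circ_R(n)\le Cn$ for all $n$. The answer is the same for $\mathrm{dc}_R$.*

*Proof.* We may assume $R\neq\emptyset$. Choose $k\ge4$ with $C(2k+m)<T(k)$. Test by bounded search whether $\mathrm{dc}_R(2k+m)\le C(2k+m)$. If not, both answers are negative.

Otherwise Theorem 3.7 applies, and we compute $G_R$ and $\gamma$. By Theorem 4.7, both bounds hold if $\gamma\le C$, and both fail if $\gamma>C$. ∎

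### 4.5. Regular Sets of Start Strings

Match bounds are often used for a restricted set $L$ of start strings. Let $\mathrm{dc}_{R,L}(n)$ be the maximum of $\mathrm{dh}(w)$ over $w\in L$ with $|w|\le n$, and $0$ if there is no such $w$.

**Theorem 4.9.** *Let $R$ be non-shrinking and $L$ regular. Then $R$ is match-bounded for $L$, or $\mathrm{dc}_{R,L}(n)=\Omega(n\log n)$.*

*Proof.* Assume that $R$ and $L$ are non-empty. Take an automaton for $L$ with $N$ states, each of which lies on an accepting path, and form its product with $G$. Call a vertex $(\varepsilon,q)$ initial or final if $q$ is. Keep only the vertices and edges on paths from an initial to a final vertex. These paths are given by derivations from strings of $L$, together with accepting computations on those strings.

Let $\alpha$ be the distance from the initial vertices, and $\beta$ the distance to the final vertices. Let $k\ge4N^2$. The vertices $(\varepsilon,q)$, which are those of derivations without steps, are not $k$-far. So the proof of Lemma 3.5 applies: if there is a $k$-far vertex, then some path from an initial to a final vertex has at most $2k+m$ edges and more than $k$ distinct vertices.

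At most $N\sqrt k\le k/2$ vertices carry a sequence of length at most $\frac12\log_Bk$. As in Lemma 3.6, a $k$-far vertex therefore gives $\mathrm{dc}_{R,L}(2k+m)\ge T(k)$.

If this inequality holds for all $k\ge4N^2$, we have the second alternative. If it fails for one such $k$, then the product graph is finite, as in Theorem 3.7. Then the ages, and hence the heights, are bounded in all derivations from $L$. ∎

**Example 4.10.** In [5], string termination of $R$ is inferred from match-boundedness of
$$R_\#=R\cup\{\ell_1\#\to r \mid (\ell_1\ell_2\to r)\in R,\ \ell_1,\ell_2\ne\varepsilon\}$$
for the set $L$ of strings $r\#^n$, where $r$ is a right-hand side. This is the method of match bounds for right forward closures.

If $R$ is non-shrinking, so is $R_\#$. By Theorem 4.9 the method then applies exactly when $R_\#$ has linear complexity on $L$. For the rule $ab\to bba$, the string $bba\#^n$ allows exactly $n$ steps. So the method applies, although the rule has exponential complexity.

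## 5. Limits of Completeness

Theorem 4.6 has two hypotheses, and we show that both are needed for every effective proof method. As in Caron's proof that termination of length-preserving systems is undecidable [2], we simulate machines on a finite tape. In addition we must control their running time from arbitrary configurations.

### 5.1. Sweeping Systems

Let $Q$ be a set of states, $\Gamma$ an alphabet and $\overline\Gamma$ a copy of it. A *configuration* is a string in $\overline\Gamma^*Q\Gamma^*$. An SRS is *sweeping* if both sides of each rule are configurations.

The rules $qa\to\overline z q'$ and $\overline a q\to q'z$ describe a head that passes a letter $a$ and replaces it by a string $z$. The rules $qa\to q'a$ and $\overline aq\to\overline aq'$ let it turn. We describe sweeping systems as machines. They stop at the ends of the string and at any letter that the description does not provide for.

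**Lemma 5.1.** *Let $R$ be sweeping. Suppose that derivations from configurations of length $n$ have at most $f(n)$ steps, where $f(n)/n$ is non-decreasing. Then $\mathrm{dc}^\circ_R(n)\le f(n)$.*

*Proof.* In a cycle, extend each occurrence of a state maximally by barred letters to the left and by unbarred letters to the right. The resulting configurations are disjoint, and every redex lies in one of them.

A configuration never begins with a letter of $\Gamma$ and never ends with a letter of $\overline\Gamma$. So rewriting preserves this decomposition, and the configurations evolve independently. If their lengths are $n_i$, with $\sum n_i\le n$, then there are at most $\sum f(n_i)\le f(n)$ steps. ∎

Let $M$ be a deterministic Turing machine with a one-way infinite tape, started on the blank tape. A *cell* is a tape symbol of $M$, possibly together with a state of $M$.

Both machines below work in *rounds*. In a round, the head goes from a marker $\vdash$ to the next marker $\dashv$ and back, and carries out one step of $M$ on the cells between them. A move of $M$ to the right is done on the way out, and a move to the left on the way back. The machine stops if $M$ leaves the available cells.

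**Proposition 5.2.** *From $M$ one can compute a length-preserving SRS $A_M$ with these properties. If $M$ halts, then $A_M$ is not string terminating. If $M$ does not halt, then $\mathrm{dc}^\circ_{A_M}(n)=O(n\log n)$.*

*Proof.* Every cell also carries a bit. On the way out, the machine clears the first, third, fifth, … of the bits that are set. It stops at $\dashv$ if no bit was set.

If it has seen the halting state of $M$ on the way out, then the way back is a *reset*. A reset sets all bits and writes the initial configuration of $M$ on the cells.

Suppose that $M$ halts after $t$ steps. Start with $2^{t+1}$ cells, in the state produced by a reset. After $t+1$ rounds the machine is in the same configuration again, so it does not terminate.

Suppose that $M$ does not halt, and start in any configuration of length $n$. Within $O(n)$ steps the machine stops or begins a round. A round takes $O(n)$ steps and, unless it ends in a reset, at least halves the number of set bits. So there are $O(\log n)$ consecutive rounds without a reset.

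After a reset in a complete round, the simulation of $M$ is faithful, so there is no further reset. The total is $O(n\log n)$ steps, and Lemma 5.1 applies. ∎

If $M$ runs forever on two cells, then $A_M$ makes about $\log_2 n$ rounds on $n$ cells with all bits set. Its complexity is $\Theta(n\log n)$, so the gap in Theorem 3.7 cannot be widened.

**Proposition 5.3.** *From $M$ one can compute an SRS $B_M$ with these properties. If $M$ halts, then $B_M$ is not string terminating. If $M$ does not halt, then $\mathrm{dc}^\circ_{B_M}(n)=O(n)$.*

*Proof.* The intended tape is $\vdash W\dashv f^j\,\$$. Here $f$ is a fuel symbol, $f^j$ is a stock of fuel, and the workspace $W$ consists of cells and fuel.

On the way out, a round checks that $W$ is non-empty and that every cell is followed by an $f$, and stops otherwise. It deletes the first, third, fifth, … letter of every maximal block of fuel in $W$. So a complete round on a workspace of length $s$ takes $O(s)$ steps and leaves a workspace of length at most $3s/4$. Hence any series of rounds takes linearly many steps.

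If the machine reaches $\dashv$ after seeing the halting state of $M$, it performs a *renewal* instead of returning:

1. It overwrites $\dashv$ by $\vdash$, abandoning the old workspace.
2. It moves to $\$$, replacing each $f$ by $ff$, and returns to the new $\vdash$.
3. It moves right again. It turns the first $f$ into the initial cell of $M$, some nondeterministically chosen further letters $f$ into blank cells, and finally one $f$ into $\dashv$.
4. It returns to $\vdash$ and begins a round.

A renewal takes linearly many steps and at most doubles the length.

Suppose that $M$ halts after $t$ steps. A workspace of $t+1$ cells, each followed by $2^{t+1}$ letters $f$, suffices to reach the next renewal. Let $S$ be its length including $\dashv$. A stock of $S$ letters is doubled, supplies such a workspace, and leaves a stock of $S$ letters. So there is an infinite derivation.

Suppose that $M$ does not halt. A complete renewal is followed by a faithful simulation of $M$, and so it is the last renewal. Thus a derivation from any configuration consists of at most the rest of a round or renewal, a series of rounds, one renewal, and another series of rounds. Its length is linear, and Lemma 5.1 applies. ∎

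**Theorem 5.4.** *Let $\mathcal C$ be a recursively enumerable set of string terminating SRSs. Then $\mathcal C$ omits a length-preserving system $R$ with $\mathrm{dc}^\circ_R(n)=O(n\log n)$. It also omits a system $R$ with $\mathrm{dc}^\circ_R(n)=O(n)$.*

*Proof.* If $\mathcal C$ contained all systems of the first kind, then $A_M\in\mathcal C$ would hold exactly when $M$ does not halt. Non-halting would then be recursively enumerable. For the second kind use $B_M$. ∎

This applies to the set of systems handled by any sound tool for string or cycle termination, including tools that use the transformations of [12].

### 5.2. The Size of the Test

By Theorem 4.5, linear complexity of non-shrinking systems is recursively enumerable. A direct reduction from the domino problem shows that it is not decidable.

**Proposition 5.5.** *The conditions of Theorem 4.5 are undecidable for length-preserving systems. Hence the least $k$ satisfying (2), where it exists, has no computable bound in terms of $R$.*

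*Proof.* It is undecidable whether a finite set of Wang tiles tiles the plane [1]. Use disjoint sets of colours for vertical and horizontal edges. For a tile with west, north, south and east colours $w,n,s,e$, take the rule $wn\to se$.

Read a string as a lattice path, with vertical colours going up and horizontal colours going right. A step moves the path across one tile. So a derivation tiles the region between its first and its last path.

If the plane can be tiled, then each tiled $h\times h$ square gives a derivation of $h^2$ steps from a string of length $2h$.

Otherwise, by compactness, there is $h$ such that no $h\times h$ square can be tiled. Steps at the same position of the string place tiles on the same diagonal. The region between two monotone paths contains the square spanned by any two of its tiles on such a diagonal. So there are fewer than $h$ steps at each position, and the complexity is linear. ∎

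## 6. Conclusions

For non-shrinking systems, strict tropical interpretations, strict arctic interpretations and match bounds have the same power. They cover exactly the systems of linear derivational complexity, and every other non-shrinking system has complexity $\Omega(n\log n)$. For all monotone systems below this bound, the matrix method proves cycle termination. Beyond the bound, or without monotonicity, no effective method is complete.

The interpretations we construct can be large, and we have not implemented the construction. It would be useful to know how far the crossing graph can be reduced while it still yields a strict interpretation.

Natural interpretations and repeated rule removal also handle systems of superlinear complexity, and we do not characterize their full power. Our results apply to every one-rule system, but they do not decide one-rule termination, which remains open [8]. They do show that matrix interpretations suffice for every single rule whose complexity is not $\Omega(n\log n)$.
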